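\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\RR{\mathbb R}
\def\Pc{\mathcal P}
\def\Qc{\mathcal Q}
\def\Hc{\mathcal H}
\def\eb{\mathbf e}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\lin}{lin}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title{Kalai's $3^d$ conjecture for Hansen polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52B05, 52B12, 05C17}
\keywords{centrally symmetric polytope, Hansen polytope, anti-blocking polytope, perfect graph, threshold graph}

\begin{abstract}
Kalai conjectured that a centrally symmetric polytope of dimension $d$ has at least $3^d$ nonempty faces. Among Hansen polytopes, this was known for those of split graphs. We prove it for the Hansen polytope of every graph and, more generally, for the twisted prism over every anti-blocking polytope. Equality holds only for the Hanner polytopes which come from threshold graphs. We also bound the excess over $3^d$ from below by counting induced subgraphs on four vertices.
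\end{abstract}

\maketitle

\section*{Background}
Hibi and Tsuchiya \cite{HT} attach to two perfect graphs a reflexive polytope with the integer decomposition property. When the two graphs coincide, this is the centrally symmetric polytope of Hansen \cite{Hansen}. Hansen polytopes have been a principal test case for the three conjectures of Kalai \cite{Kalai} on centrally symmetric polytopes. They provide counterexamples to two of them (\cite{SWZ}). The remaining one, the \emph{$3^d$ conjecture}, predicts that a centrally symmetric $d$-polytope has at least $3^d$ nonempty faces. The Hanner polytopes, which are built from segments by products and polars, attain this number and are expected to be the only minimizers. In every dimension $d\ge5$ there are Hansen polytopes with only $3^d+16$ faces (\cite{FHSZ}).

The $3^d$ conjecture has been established for the following classes:
\begin{itemize}
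\item simplicial polytopes and simple polytopes (\cite{Stanley});
\item polytopes of dimension at most $4$ (\cite{SWZ});
\item Hansen polytopes of split graphs (\cite{FHSZ});
\item unconditional polytopes (\cite{CP,SW}), locally anti-blocking polytopes and zonotopes (\cite{SW}).
\end{itemize}
Its analogue for flags was recently reduced to Mahler's inequality (\cite{Winter}).

Here we prove the conjecture, with its equality case, for all Hansen polytopes and for a larger class in which neither a graph nor a lattice is present. The conjecture for arbitrary centrally symmetric polytopes is not settled in this paper.

\section{Hansen polytopes and anti-blocking polytopes}
For $W\subset[d]=\{1,\dots,d\}$ put $\rho(W)=\sum_{i\in W}\eb_i\in\RR^d$. The \emph{stable set polytope} $\Qc_G$ of a finite simple graph $G$ on $[d]$ is the convex hull of the vectors $\rho(W)$ for which $W$ contains no edge. A $d$-dimensional polytope $\Pc\subset\RR^d_{\ge0}$ is \emph{anti-blocking} if $0\le x'\le x\in\Pc$ implies $x'\in\Pc$. Every $\Qc_G$ has this property. In the notation of \cite{HT}, let
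\[
\Omega(\Pc,\Qc)=\conv\{(\Pc\times\{1\})\cup(-\Qc\times\{-1\})\}\subset\RR^{d+1}.
\]
Such Cayley sums of anti-blocking polytopes were studied in \cite{CFS}. The centrally symmetric polytope $\Omega(\Pc,\Pc)$ is the \emph{twisted prism} over $\Pc$, and $\Hc(G)=\Omega(\Qc_G,\Qc_G)$ is the \emph{Hansen polytope} of $G$.

A graph is \emph{threshold} if it can be built by repeatedly adding an isolated or a dominating vertex. Equivalently, it has no induced path $P_4$, cycle $C_4$ or matching $2K_2$ on four vertices (\cite[Theorem 1.2.4]{MP}). We write $s(\Pc)$ for the number of nonempty faces of $\Pc$, including $\Pc$ itself.

\begin{Theorem}\label{main}
Let $\Pc\subset\RR^d$ be an anti-blocking polytope.
\begin{enumerate}
\item[(a)] One has $s(\Omega(\Pc,\Pc))\ge3^{d+1}$.
\item[(b)] The following are equivalent:
\begin{itemize}
\item[(i)] $s(\Omega(\Pc,\Pc))=3^{d+1}$;
\item[(ii)] $\Omega(\Pc,\Pc)$ is linearly equivalent to a Hanner polytope;
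\item[(iii)] after rescaling the coordinates, $\Pc=\Qc_G$ for a threshold graph $G$.
\end{itemize}
\end{enumerate}
\end{Theorem}

For graphs, every obstruction to being threshold forces additional faces. Let $n_H(G)$ be the number of vertex sets of $G$ which induce a copy of $H$.

\begin{Theorem}\label{graph}
Every finite simple graph $G$ on $[d]$ satisfies
\[
s(\Hc(G))\ge3^{d+1}+16\,n_{P_4}(G)+24\,n_{C_4}(G)+24\,n_{2K_2}(G).
\]
\end{Theorem}

Thus the examples of \cite{FHSZ} have the fewest faces among the Hansen polytopes which are not Hanner polytopes.

We borrow from \cite{SW} the idea of finding faces by maximizing a product of coordinates. On its own, it yields only one third of the required faces. Moreover, the bound of \cite{SW} does not need central symmetry, whereas ours does: $\Omega(\Qc_{G_1},\Qc_{G_2})$ can have fewer than $3^{d+1}$ faces (Example \ref{ex79}).

Section 2 turns the count of faces into a count of pairs of opposite cells. Section 3 studies the situation in which such pairs are scarce. Both theorems are proved in Section 4.

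\section{Cells and faces}
Let $\Pc\subset\RR^V$ be anti-blocking, rescaled so that each coordinate has maximum $1$ on $\Pc$. Put
\[
\Pc^*=\{y\ge0:\langle x,y\rangle\le1\text{ for all }x\in\Pc\}.
\]
We use the following facts from \cite{Fulkerson}. The polytope $\Pc^*$ is anti-blocking, with the same normalization, and $\Pc^{**}=\Pc$. Apart from $x_i\ge0$, the facet inequalities of $\Pc$ have the form $\langle x,y\rangle\le1$ with $y\in\Pc^*$. We call these $y$ the \emph{outer normals} of $\Pc$. Every point of $\Pc^*$ lies below a convex combination of them. For $W\subset V$, the section $\Pc_W=\Pc\cap\RR^W$ equals the projection of $\Pc$ to $\RR^W$, and $(\Pc_W)^*=(\Pc^*)_W$. We abbreviate $W\cup\{i\}$ and $W\setminus\{i\}$ to $W+i$ and $W-i$.

For $F\subset\Pc$ let $F^\perp=\{y\in\Pc^*:\langle x,y\rangle=1\text{ for all }x\in F\}$, and likewise for subsets of $\Pc^*$. Let $\supp F$ be the set of coordinates which are nonzero somewhere on $F$. A \emph{cell} is a pair $c=(F_c,F_c^*)$ with $F_c^\perp=F_c^*$ and $(F_c^*)^\perp=F_c$. Its members are faces of $\Pc$ and $\Pc^*$, possibly empty. Put
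\[
X(c)=V\setminus\supp F_c^*,\quad Y(c)=V\setminus\supp F_c,\quad \core(c)=V\setminus(X(c)\cup Y(c)).
\]
Write $c\le c'$ if $F_c\subset F_{c'}$. Then $X(c)\subset X(c')$ and $Y(c)\supset Y(c')$.

\begin{Lemma}\label{cells}
\begin{enumerate}
\item[(a)] The sets $X(c)$, $Y(c)$ and $\core(c)$ partition $V$.
\item[(b)] Each face of $\Pc$, including the empty one, has a unique expression
\[
F=F_c\cap\{x_i=0\text{ for }i\in N\}
\]
with $c$ a cell and $N\subset X(c)$. Here $F^\perp=F_c^*$ and $\supp F=\supp F_c\setminus N$. In particular, $(F,F^\perp)$ is a cell if $\supp F^\perp=V$.
\item[(c)] For $W\subset V$, intersection with $\RR^W$ is an order isomorphism from the cells of $\Pc$ with core in $W$ to the cells of $\Pc_W$. It preserves the partition of $W$ induced by {\rm(a)}.
\item[(d)] Each subset of $V$ is the core of a cell. Exactly two cells have empty core.
\end{enumerate}
\end{Lemma}

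\begin{proof}
(a) If $F_c=\emptyset$, then $X(c)=\emptyset$. Otherwise take $x$ in the relative interior of $F_c$. For $i\in X(c)$, no outer normal tight at $x$ involves $i$. Hence $x+\varepsilon\eb_i\in F_c$ for small $\varepsilon>0$, and $i\notin Y(c)$.

(b) Setting the coordinates in $N$ to zero maps $F_c$ onto $F$. Thus $\supp F=\supp F_c\setminus N$, and each point of $F_c$ lies above a point of $F$, which gives $F^\perp=F_c^*$. This proves uniqueness. The empty face comes from the cell $(\emptyset,\Pc^*)$. A nonempty face $F$ is cut out of $F^{\perp\perp}$ by the equations $x_i=0$ with $i\notin\supp F$. If such an $i$ has $y_i>0$ for some $y\in F^\perp$, then also $y-y_i\eb_i\in F^\perp$, so that $x_i=0$ already holds on $F^{\perp\perp}$. Hence $c=(F^{\perp\perp},F^\perp)$ and $N=X(c)\setminus\supp F$ represent $F$.

(c) The cells with empty core are $(\Pc,\emptyset)$ and $(\emptyset,\Pc^*)$, and they restrict to the corresponding cells of $\Pc_W$. If $\emptyset\ne\core(c)\subset W$, then projection to $\RR^W$ does not change the pairing of $F_c$ with $F_c^*$. So the sections of these faces equal their projections and form a cell of $\Pc_W$. Conversely, let $(F,F^*)$ be a cell of $\Pc_W$ with nonempty core. The preimages of $F$ and $F^*$ in $\Pc$ and $\Pc^*$ pair to at least $1$, hence to exactly $1$. They form a cell, and their supports are disjoint outside $W$. Any cell restricting to $(F,F^*)$ has both members inside these preimages, and so equals this cell.

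(d) For $W\neq\emptyset$ let $x$ maximize $\prod_{i\in W}x_i$ on $\Pc_W$. Then $y=(1/(|W|x_i))_{i\in W}$ lies in $\Pc_W^*$ and $\langle x,y\rangle=1$. The cell $(x^{\perp\perp},x^\perp)$ of $\Pc_W$ has core $W$. Now use (c).
\end{proof}

From now on we identify cells by means of (c). Two cells are \emph{opposite} if their cores are disjoint, their sets $X$ are disjoint and their sets $Y$ are disjoint. Let $o(\Pc)$ be the number of ordered pairs of opposite cells. Note that $o(\Pc^*)=o(\Pc)$ and $o(\Pc_\emptyset)=4$.

\begin{Proposition}\label{count}
One has $s(\Omega(\Pc,\Pc))+1=\sum_{W\subset V}o(\Pc_W)$.
\end{Proposition}

\begin{proof}
A face of $\Omega(\Pc,\Pc)$ is determined by its parts $F\times\{1\}$ and $-F'\times\{-1\}$, where $F,F'$ are faces of $\Pc$. We claim that $(F,F')$ occurs if and only if
\begin{equation}\label{criterion}
\supp F^\perp\cup\supp F'^\perp=V\setminus(\supp F\cap\supp F').
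\end{equation}
If one face is empty, both statements hold. Otherwise the pair occurs exactly when some $z$ exposes $F$ while $-z$ exposes $F'$. The vectors exposing $F$ are the differences $y-v$, where $y$ is in the relative interior of the cone over $F^\perp$ and $v\ge0$ has support $V\setminus\supp F$. The resulting equation $y+y'=v+v'$ is solvable precisely under \eqref{criterion}.

Represent $F,F'$ by $(c,N),(c',N')$ as in Lemma \ref{cells}(b). Condition \eqref{criterion} fails at a coordinate which lies in both cores. At a coordinate in
\[
\Delta=(X(c)\cap Y(c'))\cup(Y(c)\cap X(c'))
\]
it allows two choices for membership in $N$ and $N'$. At any other coordinate it allows exactly one. So the faces correspond to the triples $(c,c',E)$ with disjoint cores and $E\subset\Delta$. By Lemma \ref{cells}(c), such a triple amounts to a pair of opposite cells of $\Pc_W$, where $W=\core(c)\cup\core(c')\cup E$.
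\end{proof}

\section{Simple sets}
Call distinct $i,j\in V$ \emph{adjacent} if $\eb_i+\eb_j\in\Pc^*$, and \emph{independent} if $\eb_i+\eb_j\in\Pc$. A pair cannot be both, but it may be neither. A \emph{clique} is a set of pairwise adjacent elements, and a \emph{stable set} is a set of pairwise independent ones.

We call $i,j\in W$ \emph{true twins in $W$} if membership of $x\ge0$ in $\Pc_W$ depends on $x_i,x_j$ only through $x_i+x_j$. They are \emph{false twins in $W$} if it depends on them only through $\max\{x_i,x_j\}$. True twins are adjacent and false twins are independent. Twins in $W$ remain twins in every subset containing both.

Exchanging $\Pc$ and $\Pc^*$ reverses the order of cells. It also exchanges $X$ with $Y$, adjacent with independent, and true with false twins. We refer to this symmetry as \emph{duality}.

Let $k(W)$ be the number of cells with core $W$. We call $W$ \emph{simple} if $k(W)=1$. Its cell is then denoted by $c_W$, with faces $F_W\subset\Pc_W$ and $F_W^*\subset\Pc_W^*$. The empty set is regarded as the unique facet of a point.

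\begin{Lemma}\label{simple}
Let $W$ be simple. Then the following statements and their duals hold.
\begin{enumerate}
\item[(a)] The face $F_W^*$ contains all outer normals of $\Pc_W$, and every point of $\Pc_W^*$ lies below a point of $F_W^*$.
\item[(b)] The cone over $F_W$ is $\lin F_W\cap\RR^W_{\ge0}$, and
\[
\dim\lin F_W+\dim\lin F_W^*=|W|+1.
\]
\item[(c)] The coordinates in $W$ which vanish on a given facet of $F_W$ are pairwise false twins in $W$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Given an outer normal $y$, increase a relative interior point of its facet to a maximal point $x$ of $\Pc_W$. Then $x$ is strictly positive and $y\in x^\perp$. By maximality $\supp x^\perp=W$. Hence $(x^{\perp\perp},x^\perp)=c_W$.

(b) By (a) we have $F_W=\{x\ge0:\langle x,y\rangle=1\text{ for all }y\in F_W^*\}$. This set contains a strictly positive point, and both assertions follow.

(c) Two such coordinates are proportional on $\lin F_W$. By the dual of (a), both have maximum $1$ on $F_W$, so they agree there. Finally, $\Pc_W$ consists of the nonnegative points below $F_W$.
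\end{proof}

The set $E\subset W$ of coordinates vanishing on a facet of $F_W$ is a \emph{lower class} of $W$. By Lemma \ref{cells}(b) the facet belongs to a cell $c<c_W$ with core $W\setminus E$ and $E\subset Y(c)$. We call $c$ the \emph{neighbour} given by $E$. Dually, a facet of $F_W^*$ gives an \emph{upper class} $E$ and a neighbour $c>c_W$ with $E\subset X(c)$. Classes are nonempty, and distinct classes of the same kind are disjoint. Lower classes are stable sets and upper classes are cliques.

\begin{Lemma}\label{alternative}
Let $W=C\sqcup S$ be simple. Call a class \emph{admissible} if it is an upper class contained in $C$ or a lower class contained in $S$.
\begin{enumerate}
\item[(a)] An admissible class exists.
\item[(b)] Suppose that the only admissible class is a lower class $\{e\}$. Then
\[
\Pc_W=\{x\ge0:x_s+\langle a_s,x\rangle\le1\text{ for all }s\in S\}
\]
for some $a_s\in[0,1]^C$ with $a_e=\rho(C)$. In particular $\rho(S)\in\Pc$.
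\item[(c)] In the situation of {\rm(b)}, let $Z$ be the set of coordinates in $C$ at which all $a_s$ with $s\ne e$ vanish. Then $Z+e$ is an upper class of $W$, and $W-e$ is simple if and only if $Z\ne\emptyset$. If $Z\neq\emptyset$, the outer normals of $\Pc_{W-e}$ are $\rho(C)$ and the vectors $\eb_s+a_s$ with $s\in S-e$, and $F^*_{W-e}$ is the simplex spanned by them.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) If no lower class lies in $S$, the inequalities $x_i\ge0$ with $i\in C$ define the cone over $F_W$ within $\lin F_W$. This cone is pointed, so $\lin F_W\to\RR^C$ is injective. If no upper class lies in $C$, then likewise $\lin F_W^*\to\RR^S$ is injective. Both together contradict Lemma \ref{simple}(b).

(b) Now $\lin F_W\to\RR^{C+e}$ and $\lin F_W^*\to\RR^S$ are injective. By the dimension count they are bijective, and they carry the two cones onto the nonnegative orthants. Each coordinate has maximum $1$ on $F_W$ and on $F_W^*$. Hence $F_W^*$ is a simplex with vertices $\eb_s+a_s$, where $a_s\in[0,1]^C$, and Lemma \ref{simple}(a) gives the description of $\Pc_W$. For $i\in C$, the face $F_W$ has a vertex projecting to $\eb_i\in\RR^{C+e}$. Pairing it with $\eb_e+a_e$ shows that $(a_e)_i=1$.

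(c) The facet of $F_W^*$ opposite to $\eb_e+a_e$ has class $Z+e$. If $Z=\emptyset$, its neighbour and the neighbour given by the lower class $\{e\}$ are two cells with core $W-e$. Let $Z\ne\emptyset$. The listed vectors define $\Pc_{W-e}$, and each involves a coordinate which no other involves. So they are irredundant and linearly independent. For a cell of $\Pc_{W-e}$ with full core, the second face is the convex hull of those vectors which are tight on the first. Its support is $W-e$ only if all of them are tight. Hence this cell is unique.
\end{proof}

\section{Counting opposite cells}
\begin{Theorem}\label{key}
If $V\neq\emptyset$, then $o(\Pc)\ge3\cdot2^{|V|}$. The inequality is strict if $V$ is not simple.
\end{Theorem}

\begin{proof}
An \emph{edge} is an unordered pair of opposite cells. Its \emph{gap} is the set of coordinates outside both cores. An unordered partition $V=A\sqcup B$, in which a part may be empty, gives $k(A)k(B)$ edges with empty gap.

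If $A$ is simple and $k(B)\le2$, we call the set of all cells with core $B$ a \emph{unit}. A partition with $k(A)k(B)<3$ gives exactly $3-k(A)k(B)$ units. There are $2^{|V|-1}$ partitions, and $k(V)k(\emptyset)\ge4$ if $V$ is not simple. Thus it suffices to prove that there are at least as many edges with nonempty gap as there are units. We give each such edge weight $1$ and distribute the weights so that each unit receives at least $1$.

\medskip\noindent
\emph{Step 1: options.}
Let $w$ belong to a unit, and apply Lemma \ref{alternative} to $W=V\setminus\core(w)$ with $C=Y(w)$ and $S=X(w)$. The neighbour given by an admissible class $E$ is opposite to $w$. The resulting edge has gap $E$ and is called an \emph{option} of $w$, upper or lower according to the kind of $E$. Every such $w$ has an option.

An option is \emph{large} if $|E|\ge2$. No edge is a large option of both ends, since it would be upper for one and lower for the other, and its gap would be both a clique and stable. Give each large option to the cell whose option it is. This satisfies every unit containing such a cell. The cells of the remaining units are called \emph{poor}. All their options have gaps of size one.

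A \emph{leaf} is a poor cell which is alone in its unit and has exactly one option, provided that the other end is poor and also has this edge as an option. That other end is called a \emph{hub}. A cell may be both a leaf and a hub. We distribute the options of poor cells as follows:
\begin{itemize}
\item an option of just one poor cell goes to that cell;
\item an option of two poor cells, exactly one of which is a leaf, goes to the leaf;
\item every other option of two poor cells is shared equally.
\end{itemize}
A poor cell which is not a hub now has at least $1/2$, and at least $1$ if it is alone in its unit. It remains to achieve the same for hubs.

\medskip\noindent
\emph{Step 2: the structure of a hub.}
Fix a hub $u$. Put $A=\core(u)$ and $B=V\setminus A$, so that $B$ is simple. A \emph{leaf option} of $u$ is one whose other end is a leaf having this edge as its option. Every other option gives $u$ at least $1/2$.

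By duality we may assume that $u$ has an upper leaf option. Let $O\subset B$ be the set of all $i$ such that $\{i\}$ is the gap of an upper option of $u$. Let $w_i>c_B$ be the other end of this option, and let $L\subset O$ correspond to the leaf options.

Let $e\in L$. The only option of $w_e$ comes from the lower class $\{e\}$ of $A+e$. So Lemma \ref{alternative}(b),(c) applies to $A+e$ with $C=C_e:=Y(w_e)$. Let $Z_e\subset C_e$ be the set defined there, and let $u_e$ be the neighbour given by the upper class $Z_e+e$. Since $u<c_{A+e}<u_e$ and $c_B<w_e$, we have
\begin{equation}\label{mono}
X(u)\cup Z_e\cup\{e\}\subset X(u_e),\qquad C_e\subset Y(q)\quad\text{for all }q\le c_B.
\end{equation}
Moreover, $\{e\}$ is not a lower class of $B$, because $B-e=\core(w_e)$ is simple.

We claim that all leaf options of $u$ are upper. Suppose that a lower one has gap $\{f\}$ and other end $w$. Then $f\in X(u)$, and $C_e+f\subset Y(w)$ by \eqref{mono}. The dual of Lemma \ref{alternative}(b) gives $\rho(C_e+f)\in\Pc^*$. On $F_u$ we have $x_e=0$ and $x_e+\langle\rho(C_e),x\rangle=1$. Hence $x_f=0$ on $F_u$, contrary to $f\in X(u)$. We therefore speak of \emph{upper hubs} and, dually, of \emph{lower hubs}.

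Suppose that $k(A)=2$. Then $Z_e=\emptyset$ for all $e\in L$, and all $u_e$ equal the second cell $u'$ of the unit. Assume that $u$ has only leaf options. Lemma \ref{alternative}(a), applied to $B$ with $C=Y(u)\setminus L$, gives a lower class $D\subset X(u)\cup L$. It meets $L$, since $u$ has no lower option, and therefore $|D|\ge2$. By \eqref{mono} it yields a large option of $u'$, a contradiction. So $u$ has another option and has received $1/2$, as required.

From now on let $A$ be simple. Then $Z_e\ne\emptyset$ for all $e\in L$. By Lemma \ref{alternative}(c), $F_A^*$ is the simplex spanned by the outer normals of $\Pc_A$, one of which is $\rho(C_e)$. The set $Z_e$ consists of the coordinates which occur in this normal and in no other, and $u_e$ corresponds to the facet of $F_A^*$ opposite to it. Put
\[
T_e=\{e\}\cup\{f\in O: e\text{ and }f\text{ are false twins in }A+e+f\}.
\]
For $f\in T_e$, renaming $e$ as $f$ identifies $\Pc_{A+e}$ with $\Pc_{A+f}$. Hence
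\begin{equation}\label{twins}
f\in X(u_e),\quad\text{and $Z_e+f$ is an upper class of $A+f$}\qquad(f\in T_e).
\end{equation}
If also $f\in L$, then $C_f=C_e$ and $u_f=u_e$.

\medskip\noindent
\emph{Step 3: an alternative.}
Fix $e\in L$. Since $w_e=c_{B-e}$, the face $F^*_{B-e}$ is the facet $y_e=0$ of $F_B^*$. Forgetting $x_e$ maps $F_B$ to $F_{B-e}$. This map is injective because $e\in\supp F_B^*$. It is surjective because each point of $F_{B-e}$ is maximal in $\Pc_{B-e}$ and lies below a point of $F_B$. So each lower class of $B-e$ becomes a lower class of $B$, possibly after adding $e$.

Let $T_e\subset T\subset O$, and apply Lemma \ref{alternative}(a) to $B-e$ with $C=Y(u)\setminus T$. One of the following holds.
\begin{enumerate}
\item[(I)] The set $B$ has a lower class $D\subset X(u)\cup T$.
\item[(II)] The facet $y_e=0$ of $F_B^*$ contains a ridge of $F_B^*$ whose set $E$ of vanishing coordinates satisfies $E-e\subset Y(u)\setminus T$.
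\end{enumerate}
In (II) the ridge belongs to a cell opposite to $u$. We call this edge, whose gap is $E$, a \emph{ridge edge}. The second facet through the ridge has its class inside $E-e$. This class is admissible for $u$, so it is $\{f\}$ for some $f\in O\setminus T$.

For $g\in E\setminus\{e,f\}$ we have $y_g=\alpha y_e+\beta y_f$ on $F_B^*$ with $\alpha,\beta>0$. For each $i\in E-g$, a point of $F_B^*$ with $y_i=1$ therefore has $y_g>0$, so that $i$ and $g$ are not independent. Since $f\notin T_e$, we obtain the following property.
\begin{enumerate}
\item[(R)] The gap of a ridge edge contains at most one independent pair. It contains no $i,j$ which are false twins in $A+i+j$.
\end{enumerate}

\medskip\noindent
\emph{Step 4: the claims of a hub.}
Apply Step 3 with $T=T_e$. Suppose first that (I) holds, and let $q$ be the neighbour of $c_B$ given by $D$. There are three cases.

(1) Let $D\subset X(u)$. Then $D=\{f\}$ gives a lower option, from which $u$ has $1/2$. The set $\{f\}$ is also a lower class of $B-e$; let $m$ be its neighbour. Since $x_e$ does not vanish on the facet $x_f=0$ of $F_B$, we have $e\in X(m)$. So $\{u,m\}$ is an edge with gap $\{e,f\}$. It is \emph{mixed}, in the sense that its gap meets both $X(u)$ and $Y(u)$. The hub claims half of it.

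(2) Let $D=\{f\}$ with $f\in T_e$. Then $q$ and $w_f$ both have core $B-f$. By \eqref{mono} and \eqref{twins}, $Z_e+f\subset Y(q)$ is an upper class of $A+f$ of size at least two. So if the cells with core $B-f$ form a unit, then $q$ has a large option. In either event $w_f$ is not poor, and $u$ already has the whole edge $\{u,w_f\}$.

(3) Let $|D|\ge2$ and $D\cap T_e\ne\emptyset$. Then $D\subset X(u_e)$ and $Z_e\subset Y(q)$, so $\{u_e,q\}$ is an edge with gap $Z_e\sqcup D$. We call it an edge \emph{of the first kind}. The hub claims all of it.

Now suppose that (II) holds, with second facet $\{f\}$. The hub claims half of the ridge edge. This suffices unless all options of $u$ are leaf options, so assume that they are. In particular $O=L$. Apply Step 3 again with $T=T_e+f$. If (II) holds again, the hub claims half of a second ridge edge.

Otherwise we obtain a lower class $D\subset X(u)\cup(T_e+f)$ with neighbour $q$. It meets $L$, so $|D|\ge2$. If $D\subset X(u_g)$ for some $g\in D\cap L$, the hub claims the edge $\{u_g,q\}$, which is of the first kind with $g$ in the role of $e$. If there is no such $g$, then $f\in D$, the class $D$ meets $T_e$, and $C_e\ne C_f$. Replacing $e$ by an element of $D\cap T_e$, we are left with the following case.

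(4) Let $e,f\in D\cap L$, $C_e\neq C_f$ and $D\subset X(u_e)\cup X(u_f)$. In Lemma \ref{alternative}(c) for $A+e$, the outer normal $\rho(C_f)$ must be one of the vectors $\eb_{z'}+a_{z'}$. Hence $Z_f=\{z'\}$, and $z'$ is independent of $e$ and of the elements of $Z_e$. By symmetry $Z_e=\{z\}$, and $z$ is independent of $f$.

Let $p$ be the cell of the face of $F_A^*$ which omits the two vertices $\rho(C_e)$ and $\rho(C_f)$. Then $p\ge u_e$ and $p\ge u_f$, and $A\setminus\core(p)=M\sqcup\{z,z'\}$ with $M\subset C_e\cap C_f$. By \eqref{mono}, $\{p,q\}$ is an edge with gap $M\sqcup\{z,z'\}\sqcup D$. We call it an edge \emph{of the second kind}. The hub claims half of it.

In every case $u$ has at least $1$ once its claims are met. Lower hubs make the dual claims.

\medskip\noindent
\emph{Step 5: edges of different sorts are distinct.}
All claimed edges have gaps of size at least two, so they are not options of poor cells. Every large option, and every claimed edge which is not mixed, has the form $\{p,q\}$ with gap $E\subset X(p)\cap Y(q)$. In particular, mixed edges differ from all of these.

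An \emph{obstruction} is a set of four elements, any two of them adjacent or independent, whose adjacent pairs form $2K_2$ or $C_4$. A union of a clique and a stable set contains no obstruction.

The gap of a large option is a clique or stable. The gap of an edge of the first kind is the union of a clique and a stable set, and by \eqref{twins} it contains both an adjacent and an independent pair. The gap of an edge of the second kind contains the obstruction $\{z,e,z',f\}$. Hence these three sorts are distinct.

Consider a ridge edge of an upper hub, which is then the end $q$. By (R) its gap contains no obstruction. It is not a large option of the poor cell $q$. Finally, the gap of a large option of $p$, and that of an edge of the first kind, contains elements $i,j$ which are false twins in $\core(q)+i+j$. For the first kind, take them in $D$ if the claim comes from an upper hub, and use the dual of \eqref{twins} if it comes from a lower hub. So (R) excludes these as well. The dual statements hold for ridge edges of lower hubs.

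Thus mixed edges and ridge edges are claimed only by their ends, each asking for $1/2$. These claims can be met.

\medskip\noindent
\emph{Step 6: edges of the first kind.}
Suppose that two upper hubs claim $\{p,q\}$, with decompositions $E=Z\sqcup D=\bar Z\sqcup\bar D$. Here $Z=Z_e$ for a leaf option of the first hub, and we choose $g\in D\cap T_e$. A hub is determined by its simple core, so $Z\ne\bar Z$. The set $Z+g$ is a largest clique in $E$, and hence $|Z|=|\bar Z|$. A clique and a stable set share at most one element, so $Z\setminus\bar Z=\{z\}$. As $g$ is adjacent to $z\in\bar D$, we get $\bar D=D-g+z$.

The sets $D$ and $\bar D$ have a common element. They consist of false twins in $B=\core(q)\cup D$ and in $\core(q)\cup\bar D$, respectively. Therefore
\begin{equation}\label{rename}
\text{renaming $g$ as $z$ identifies $\Pc_B$ with $\Pc_{B-g+z}$.}
\end{equation}
If $g\ne e$, this is impossible, since $e$ is independent of $g$ and adjacent to $z$. If $g=e$, it is impossible by Lemma \ref{cells}(c), since $e\in X(c_{B-e})$ and $z\in Y(c_{B-e})$. So at most one upper hub claims the edge, and dually at most one lower hub does.

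Suppose that an upper hub $u$ and a lower hub $u^*$ both claim it. The second claim gives $E=Z^*\sqcup D^*$, where $Z^*$ is stable, $D^*$ is a clique, and some $g^*\in D^*$ is independent of all elements of $Z^*$. Moreover, $\core(u^*)=\core(q)\cup Z^*$ is simple. Since $D^*$ is a largest clique in $E$, we have $D^*=Z+h$ and $Z^*=D-h$ for some $h\in D$.

If $h\notin\{g,g^*\}$, then $g\in Z^*$ and $g^*\in Z$ would be both adjacent and independent. By duality we may assume that $h=g$. Then $\core(u^*)=B-g$, so $u^*=w_g$. The edge $\{u,u^*\}$ is an option of $u$. It is also an option of $u^*$, because $\Pc_{A+g}$ is identified with $\Pc_{A+e}$. If one of the two hubs is a leaf, this edge is its only option, so the other is a leaf too. Hence the edge $\{u,u^*\}$ was shared equally in Step 1. Giving each hub half of $\{p,q\}$ brings both to $1$.

\medskip\noindent
\emph{Step 7: edges of the second kind.}
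It remains to show that such an edge is claimed at most twice. By duality, assume that an upper hub claims it, with $E=M\sqcup\{z,z'\}\sqcup D$ as in (4). The set $M$ is a clique whose elements are adjacent to $z,z',e,f$. Removing $z$ or $z'$ from $E$ leaves the union of a clique and a stable set. So every obstruction in $E$ contains the \emph{special pair} $\{z,z'\}$.

If a lower hub also claimed the edge, its special pair would be an adjacent pair in $\{z,e,z',f\}$, say $\{z,e\}$. Its obstruction, of type $C_4$, would then contain $z,e,z'$. This is impossible, since $z'$ is independent of both $z$ and $e$.

Let another upper hub claim the edge, with $E=\bar M\sqcup\{\bar z,\bar z'\}\sqcup\bar D$. Its special pair is an independent pair in $\{z,e,z',f\}$. Suppose that the two special pairs meet, say $\bar z'=z'$, so that $\bar z\in\{z,e\}$. Then $f$ is independent of $\bar z$, whence $f\in\bar D$ and $\bar D\subset D+z$. By symmetry $D\subset\bar D+\bar z$. If $\bar z=z$, then $\bar D=D$ and the two hubs coincide. If $\bar z=e$, then $z\in\bar D$, because $z$ is independent of $z'$. Thus $\bar D=D-e+z$, and \eqref{rename} holds with $g=e$, which we have seen to be impossible.

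So distinct hubs have disjoint special pairs inside a set of four elements, and there are at most two of them. Every unit has now received at least $1$.
\end{proof}

For $\emptyset\ne W\subset[d]$ put $\varepsilon(W)=o(\Pc_W)-3\cdot2^{|W|}$. Proposition \ref{count} and Theorem \ref{key} give
\begin{equation}\label{excess}
s(\Omega(\Pc,\Pc))=3^{d+1}+\sum_{\emptyset\ne W\subset[d]}\varepsilon(W),\qquad\varepsilon(W)\ge0.
\end{equation}
The faces of $\Omega(\Pc,\Qc)$ which meet both its top and its bottom correspond to the faces of its middle section. Hence
\begin{equation}\label{cayley}
s(\Omega(\Pc,\Qc))=s(\Pc)+s(\Qc)+s(\Pc-\Qc).
\end{equation}
We also use two results of \cite[Sections 3 and 4]{FHSZ}: the Hansen polytope of a threshold graph is a Hanner polytope, and $s(\Hc(P_4))=3^5+16$.

\begin{proof}[Proof of Theorem \ref{graph}]
For $\Pc=\Qc_G$, the number $\varepsilon(W)$ depends only on the subgraph induced on $W$. Graphs on at most three vertices are threshold, so $\varepsilon(W)=0$ for $|W|\le3$. Hence $\varepsilon=16$ for $P_4$.

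For $2K_2$, the polytope $\Pc$ is a product of two triangles and $\Pc-\Pc$ is a product of two hexagons. By \eqref{cayley}, $s(\Hc(2K_2))=2\cdot7^2+13^2=3^5+24$, so that $\varepsilon=24$. The same value holds for $C_4$, because $\Qc_{C_4}=\Qc_{2K_2}^*$. Now apply \eqref{excess}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) follows from \eqref{excess}. In (b), the implication (iii)$\Rightarrow$(ii) was just recalled, and (ii)$\Rightarrow$(i) is the face count of Hanner polytopes.

Assume (i). By \eqref{excess} and Theorem \ref{key}, every nonempty $W\subset[d]$ is simple. We show by induction on $|W|$ that $\Pc_W$ is a stable set polytope. This is clear for $|W|=1$, so let $|W|\ge2$.

No set $\{i\}$ is both an upper and a lower class of $W$, since $W-i$ is simple. If all classes were singletons, then taking for $S$ the union of the upper classes would contradict Lemma \ref{alternative}(a). So $W$ contains true or false twins $i,j$. By induction $\Pc_{W-j}=\Qc_{G'}$ for a graph $G'$. Add to $G'$ a vertex $j$ with the same neighbours as $i$, and join it to $i$ exactly when the twins are true. By the definition of twins, $\Pc_W$ is the stable set polytope of the resulting graph.

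Thus $\Pc=\Qc_G$ for a graph $G$. By Theorem \ref{graph} it has no induced $P_4$, $C_4$ or $2K_2$, so it is threshold.
\end{proof}

\section{Examples}
Our first example shows that Theorem \ref{main} does not extend to all the reflexive polytopes of \cite{HT}.

\begin{Example}\label{ex79}
Let $G_1$ and $G_2$ be the graphs on $[3]$ whose only edges are $\{1,2\}$ and $\{2,3\}$, respectively. Both are threshold. Their stable set polytopes are triangular prisms, with $21$ faces each. The polytope
\[
\Qc_{G_1}-\Qc_{G_2}=\{x\in[-1,1]^3:x_1+x_2\le1,\ x_2+x_3\ge-1\}
\]
has $11$ vertices, $17$ edges and $8$ facets. By \eqref{cayley},
\[
s(\Omega(\Qc_{G_1},\Qc_{G_2}))=21+21+37=79<3^4.
\]
\end{Example}

Theorem \ref{graph} is attained by non-threshold graphs for every $d\ge4$.

\begin{Example}
Join the two middle vertices of $P_4$ to all vertices of a threshold graph on $d-4$ vertices. The Hansen polytope of the resulting graph has $3^{d+1}+16$ faces (\cite[Section 4]{FHSZ}). Equality also holds in Theorem \ref{graph} for $C_4$ and $2K_2$. So none of the three coefficients can be increased.
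\end{Example}

Finally, the gap of $16$ is a feature of graphs.

\begin{Example}
The anti-blocking $(0,1)$-polytope $\Pc=\{x\in[0,1]^3:x_1+x_2+x_3\le2\}$ has $27$ faces. The polytope $\Pc-\Pc$ is a cube with two opposite corners truncated, and it has $39$ faces. Hence $s(\Omega(\Pc,\Pc))=93=3^4+12$.
\end{Example}

\end{document}
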